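\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf The Mixmaster model beyond the semiclassical regime:\\[1mm]
The exact quantum Kasner map and the absence of exit channels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the Belinski-Khalatnikov-Lifshitz picture, the approach to a spacelike singularity is
a succession of Kasner epochs, as in the Mixmaster (vacuum Bianchi IX) model. Brizuela and Uria
obtained the quantum transition law between these epochs up to second order in the moments of the
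state. They found exit channels in which the transitions stop, and asked whether generic states end
in one of them. Here we study the Schr\"odinger equation in volume time without any truncation.
First, we solve the transition exactly. The quantum Kasner map is the classical map of the momenta
combined with a phase, which we give in closed form, and it determines the transition laws for
moments of every order. Second, we prove that, close to the singularity and at fixed $\hbar$, the
iterates of this map describe the full Bianchi IX evolution over any finite number of bounces.
Finally, we prove that the exit probability is zero. For every normalizable state, the Hamiltonian is
of order $1/|\alpha|$ in probability as the logarithmic volume $\alpha$ tends to $-\infty$, and no
part of the state remains in a final Kasner epoch.
\end{abstract}

\section{Introduction}

Belinski, Khalatnikov and Lifshitz \cite{BKL} argued that the gravitational dynamics near a generic
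spacelike singularity is local and oscillatory. Its prototype is the Mixmaster model
\cite{MisnerMix}, in which long Kasner epochs are separated by short bounces of Bianchi II type
\cite{Ringstrom}. Since the curvature grows without bound along this sequence, it is natural to ask
how quantum effects change the law of each bounce, and whether they bring the sequence to an end.

The quantum model goes back to Misner \cite{MisnerQC}, who used the volume as a clock. Replacing the
potential by an expanding box, he argued that the occupation number is an adiabatic invariant, so that
the Hamiltonian decays as $1/|\alpha|$. Hard walls are also the starting point of the later work on
quantum billiards \cite{Benini,KKN}. For a single exponential wall, the reflection amplitude is known
when the clock is adapted to the wall, which makes the Hamiltonian time independent
\cite{BergeronII}, and for the Wheeler-DeWitt equation \cite{LoFranco}. In volume time, however, the
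Hamiltonian is the square root of a time-dependent operator. The resulting equation is nonlocal and
is not equivalent to either of those problems. It was analyzed in terms of quantum moments in
Ref.~\cite{LRS} for the locally rotationally symmetric case, and by Brizuela and Uria \cite{BU} in
general. They derived the quantum Kasner map at second order, under the assumption that the quantum
evolution is a sequence of Bianchi II bounces.

The fate of the bounces has remained unclear. Reference \cite{BU} found finite ranges of the Kasner
parameters for which no further bounce occurs, and left open whether every orbit reaches one of them.
Nonbouncing states were also reported in the Wheeler-DeWitt analysis of Ref.~\cite{LoFranco}. On the
other hand, with a Gaussian closure of the moments, Bojowald \emph{et al.} \cite{BBCU} found that
the growth of the fluctuations closes the exits. The instantaneous spectrum is known to be discrete
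\cite{BergeronSpec}, but, as stressed in Ref.~\cite{BU}, this does not decide the question for a
time-dependent Hamiltonian.

In this paper we remove the truncation. We obtain the quantum Kasner map exactly
(Theorem~\ref{th:map}), we prove that its iterates govern the Bianchi IX evolution
(Theorem~\ref{th:seq}), and we show that no state exits (Theorem~\ref{th:exit}). The last result also
proves Misner's decay law, in probability, with the true potential and without the adiabatic
approximation.

The paper is arranged as follows. Section~\ref{sec:cl} collects the classical facts that we need.
Section~\ref{sec:q} contains the exact map and its iteration. Section~\ref{sec:exit} deals with the
asymptotic behavior of arbitrary states, and Sec.~\ref{sec:concl} with the conclusions. Two
technical lemmas are proved in the appendices.

\section{Classical analysis}\label{sec:cl}

\subsection{Variables and Hamiltonian}

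We use the variables and normalization of Ref.~\cite{BU}: the shape parameters
$\beta=(\beta_+,\beta_-)$, their momenta $p=(p_+,p_-)$, and $P:=|p|$. We write $\tau:=-\alpha$, so that
the singularity lies at $\tau\to+\infty$. The generator of the evolution in $\alpha$ is
$H=(P^2+W)^{1/2}$, where
\begin{equation}\label{W}
W=2e^{-4\tau}U(\beta)=\frac13\sum_j g_j^2-\frac23\sum_{i<j}g_ig_j,\qquad
g_j:=e^{2w_j},\qquad w_j:=2n_j\cdot\beta-\tau,
\end{equation}
with $n_1=(-1,0)$ and $n_{2,3}=(1/2,\mp\sqrt3/2)$. Since $U\geq-1/2$, we have
\begin{equation}\label{Wprop}
W\ge-e^{-4\tau},\qquad \partial_\tau W=-4W,\qquad g_1g_2g_3=e^{-6\tau}.
\end{equation}
The function $w:=\max_j w_j$ measures the depth behind the walls. The set $\{w\le \nu\}$ is an
equilateral triangle of circumradius $\tau+\nu$.

\subsection{A bounce against a potential wall}

In a Kasner epoch $p$ is constant and $\beta=c-\tau p/P$. The wall $j$ is approached if $p$ belongs to
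the sector $\Sigma_j:=\{-2n_j\cdot p>P\}$, and these sectors cover all directions but three. For
$\Sigma_1=\{2p_+>P\}$ the bounce is described by the Bianchi II potential $g_1^2/3$, which conserves
$p_-$ and $H-p_+/2$. The momentum after the bounce, $\tilde p=B_1(p)$, is therefore given by
\begin{equation}\label{B}
\tilde p_-=p_-,\qquad \tilde p_+=\tfrac13(4P-5p_+),\qquad \tilde P=\tfrac13(5P-4p_+).
\end{equation}
This is a diffeomorphism from $\Sigma_1$ onto $\{2p_+<P\}$, with
$\partial\tilde p_+/\partial p_+=-\tilde P/P$. Rotations by $\pm2\pi/3$ give $B_2$ and $B_3$. We denote
by $B$ the map that equals $B_j$ on $\Sigma_j$.

\subsection{A sequence of bounces}\label{sec:billiard}

On large scales, $(\tau,\beta)=\lambda(\sigma,\gamma)$ with $\lambda\gg1$, the motion is a billiard in
the expanding triangle $\sigma\mathcal T$, where $\mathcal T:=\{\gamma:2n_j\cdot\gamma<1,\ j=1,2,3\}$.
Fix $\gamma_0\in\mathcal T$ and $s>1$. Let a ray start at $\gamma_0$ at $\sigma=1$, move with velocity
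$-p/P$, and be reflected according to $B$. We denote by $N(p)$ its number of bounces up to $\sigma=s$.

The law \eqref{B} is a Lorentz reflection in the plane $2n_1\cdot\gamma=\sigma$. The three reflections
generate the discrete group of an ideal hyperbolic triangle, whose mirrors are disjoint and locally
finite inside the cone $\sigma>|\gamma|$. The unfolded ray is a straight null segment. Along it, the
invariant $\sigma^2-|\gamma|^2$ grows linearly at a rate of at least $2(1-|\gamma_0|)$, and it cannot
exceed $s^2$. Hence all these segments lie in a compact subset of the cone, and $N$ is bounded.

For each of the finitely many sequences of walls, the unfolded endpoints lie on an ellipse, which meets
a mirror at most twice. Thus only finitely many initial directions lead to a bounce exactly at
$\sigma=s$. Likewise, only finitely many lead to a bounce at normal incidence. We call all other
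directions \emph{regular}. The sequence of walls is constant near a regular direction.

\section{Quantum analysis}\label{sec:q}

We first define the dynamics. We then solve a single bounce, derive the laws for the moments, and
return to the full potential to treat a sequence of bounces. Throughout, $c$ and $C$ in estimates
denote positive constants independent of $\tau$.

\subsection{Schr\"odinger evolution and Kasner epochs}

On $L^2(\R^2)$ let $A(\tau):=-\hbar^2\Delta+W$, with quadratic form $A[v]$ and form domain
$\mathcal D:=\{v\in H^1:|U|^{1/2}v\in L^2\}$. The equation $i\hbar\partial_\alpha\psi=H\psi$ reads
\begin{equation}\label{schr}
\hbar\,\partial_\tau\psi=iH(\tau)\psi,\qquad H(\tau):=A(\tau)^{1/2},
\end{equation}
where the square root is the spectral one. This ordering differs from the formal Weyl ordering of
Ref.~\cite{BU} by terms of order $\hbar^2$, which are beyond the truncation used there. The following
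lemma, proved in Appendix~\ref{app:A}, shows that Eq.~\eqref{schr} is well defined.

\begin{lemma}\label{lem:basic}
There is a time $\tau_*>1$ such that, for $\tau\ge\tau_*$ and $v\in\mathcal D$,
\begin{equation}\label{conf}
\int_{w\ge0}e^{2w}|v|^2\le C A[v],\qquad A\ge c\,\tau^{-2},\qquad
P^2\le A_+:=A+e^{-4\tau}\le 2A .
\end{equation}
For $\tau_0\ge\tau_*$ and $\psi_0\in\mathcal D$, Eq.~\eqref{schr} has a unique solution with
$\psi(\tau_0)=\psi_0$ that is locally bounded in $\mathcal D$ and locally Lipschitz in $L^2$. These
solutions define a unitary propagator $\mathcal U(\tau,\tau_0)$, and
\begin{equation}\label{energy}
\|H(\tau)\psi(\tau)\|\le C\|H(\tau_0)\psi_0\|\qquad(\tau\ge\tau_0).
\end{equation}
\end{lemma}

A quantum Kasner epoch is a free solution $e^{i\tau P/\hbar}\phi$. The state $\phi$ plays the role of the
Kasner parameters: those of Ref.~\cite{BU} are the means and second moments of $p$ and of
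$\hat c:=i\hbar\nabla_p$ in $\phi$. The exact Kasner map is thus an operator $\phi\mapsto\tilde\phi$.

\subsection{The exact quantum Kasner map}\label{sec:map}

Consider Eq.~\eqref{schr} with $H_{\rm II}=A_{\rm II}^{1/2}$, $A_{\rm II}:=-\hbar^2\Delta+g_1^2/3$, at a fixed
value $p_-\ne0$. We follow the wall by setting
\begin{equation}\label{units}
x:=\beta_++\frac\tau2,\qquad y:=4x+\ln(4\sqrt3\,\hbar),\qquad t:=4\tau,\qquad
m:=\frac{|p_-|}{4\hbar},\qquad q:=-i\partial_y .
\end{equation}
The equation becomes autonomous,
\begin{equation}\label{comov}
\partial_t\psi=i\left(h-\tfrac12q\right)\psi,\qquad h:=(q^2+m^2+e^{-2y})^{1/2}.
\end{equation}
Since $\|qv\|\le\|hv\|$, the operator $h-q/2$ is self-adjoint on the domain of $h$ by the Kato-Rellich
theorem.

Let $\omega(k):=(k^2+m^2)^{1/2}$ and $\epsilon(k):=\omega(k)-k/2$. For $E>\sqrt3m/2$ the equation
$\epsilon(k)=E$ has two roots $q_1>q_2$, with $\epsilon'(q_1)>0>\epsilon'(q_2)$. They correspond to the
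momenta before and after the bounce:
\begin{equation}\label{dict}
q_1=\frac{p_+}{4\hbar},\qquad q_2=\frac{\tilde p_+}{4\hbar},\qquad E=\frac{2P-p_+}{8\hbar},\qquad
\kappa:=\frac{q_1-q_2}{2}=\frac{2p_+-P}{6\hbar}.
\end{equation}
We will use the factorization
\begin{equation}\label{fact}
\big(\epsilon(k)-E\big)\big(\omega(k)+E+\tfrac k2\big)=\tfrac34(k-q_1)(k-q_2)
\end{equation}
and the functions
\begin{equation}\label{lJ}
\ell(k):=\ln\frac{\omega(k)+E+k/2}{\omega(k)+E-k/2},\qquad
J(k):=\frac12\int_0^\infty\frac{\ell(k+s)-\ell(k-s)}{e^{\pi s}-1}\,ds .
\end{equation}
Here $\ell$ is odd and bounded together with its derivatives, and $J$ is even.

The operator $h$ is diagonalized by the Kontorovich-Lebedev transform \cite{Yakubovich}. More precisely,
$f\mapsto\pi^{-1}\int_0^\infty f(k)(2k\sinh\pi k)^{1/2}K_{ik}(e^{-y})\,dk$ is unitary from
$L^2(0,\infty)$ onto $L^2(\R)$, and it turns $h$ into multiplication by $\omega(k)$. In this
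representation $q$ has a Cauchy kernel in the variable $\cosh\pi k$, so that $h-q/2$ is a singular
integral operator of the type studied by Koppelman and Pincus \cite{KP}. This suggests the ansatz below,
which we verify directly. The standard properties of $K_\nu$, $I_\nu$ and $\Gamma$ that we use can be
found in Ref.~\cite{DLMF}.

\paragraph{Exact solutions.}
For $-2<\im k<0$ define
\begin{align}
\xi(k)&:=\frac i4\int_\R\ell(s)\left[\coth\frac{\pi(s-k)}2-\sgn s\right]ds,\\
\Phi_E(k)&:=e^{\xi(k)}\sinh(\pi k)\prod_{j=1}^2
\Gamma\Big(\frac{i(k-q_j)}2\Big)\,\Gamma\Big(1-\frac{i(k+q_j)}2\Big).\label{Phi}
\end{align}
Both functions are holomorphic. The real part of $\xi$ is bounded, because the imaginary part of the
kernel has $L^1$ norm at most $2$. The Plemelj formula gives the boundary value
\begin{equation}\label{xib}
\xi(k-i0)=\frac12\ell(k)+iJ(k)-\frac i2\int_0^k\ell(s)\,ds\qquad(k\in\R).
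\end{equation}
By Stirling's formula, $\Phi_E$ is bounded on $-1\le\im k\le0$ away from $q_1$ and $q_2$, where it has
at most simple poles. It has two parity properties.

(i) \emph{$\Phi_E(s-i)$ is odd in $s\in\R$.} Indeed, on this line $\coth$ becomes $\tanh$, so that $\xi$
is even, while $s\to-s$ exchanges the two Gamma functions of each pair.

(ii) \emph{$(\epsilon(k)-E)\Phi_E(k)$ is odd in $k\in\R$.} By Eq.~\eqref{fact}, it equals
\[
-3\sinh(\pi k)\,\frac{e^{\xi(k)}}{\omega(k)+E+k/2}\prod_{j=1}^2
\Gamma\Big(1+\frac{i(k-q_j)}2\Big)\,\Gamma\Big(1-\frac{i(k+q_j)}2\Big).
\]
The product is even, and so is the fraction by Eq.~\eqref{xib}.

For $a\in C_c^\infty(\sqrt3m/2,\infty)$, set
\begin{equation}
\Phi_a(k):=\int a(E)\,\Phi_E(k)\,dE,\qquad \Psi_a(y):=\int_\R\Phi_a(k-i0)\,K_{ik}(e^{-y})\,dk .
\end{equation}
Since $dq_j/dE\ne0$, the integration in $E$ smooths the poles. Thus $\Phi_a$ is bounded and continuous on
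$-1\le\im k\le0$, and its boundary value is smooth and vanishes at $k=0$. The transform of $\Psi_a$ is then
bounded and exponentially decaying. Hence $\Psi_a$ is in the domain of every power of $h$, and $h$ acts by
inserting $\omega(k)$ in the integral.

To find the action of $q$, we use the recurrence relation
\[
(q-k)K_{ik}(e^{-y})=-ie^{-y}K_{ik-1}(e^{-y}).
\]
In $\int\Phi_a(k)K_{ik-1}\,dk$ we may move the contour to $k=s-i$, since $K_\nu$ decays exponentially in
vertical strips. There $K_{ik-1}=K_{is}$ is even in $s$, and the integral vanishes by (i). Therefore $q$ acts
by inserting $k$, and $h-q/2$ acts by inserting $\epsilon(k)$. As $K_{ik}$ is even in $k$, property (ii)
gives $(h-q/2)\Psi_a=\Psi_{Ea}$. It follows that
\begin{equation}\label{sol}
\psi(t)=\Psi_{e^{iEt}a}
\end{equation}
is an exact solution of Eq.~\eqref{comov}.

\paragraph{Asymptotic form.}
Let $\Theta$ be a smooth step, equal to $0$ for $y\le0$ and to $1$ for $y\ge1$. We claim that, for $\mu\ge0$,
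\begin{equation}\label{asym}
e^{-\mu h}\Psi_a=\int a(E)\Big[\Theta(y)\sum_{j=1}^2\mathcal A_j\,e^{-\mu\omega(q_j)}e^{iq_jy}
+r(y;E,m,\mu)\Big]dE .
\end{equation}
Here $r$ and all its derivatives in $(y,E,m)$ are $O\big((1+|y|)^{-n}e^{-\mu m/2}\big)$ for every $n$,
locally uniformly in $(E,m)$, and
\begin{equation}\label{Aj}
\mathcal A_{1,2}=-2\pi^2i\,\Gamma\Big(1-\frac{i(q_1+q_2)}2\Big)\,
2^{iq_{1,2}}\,\Gamma(\pm i\kappa)\,e^{\xi(q_{1,2})}.
\end{equation}
The parameter $\mu$ will only be needed in Sec.~\ref{sec:seq}.

For $y\le1$, the formula $K_{ik}(z)=\int_0^\infty e^{-z\cosh s}\cos(ks)\,ds$ shows that $K_{ik}(e^{-y})$ and its
derivatives decay rapidly in both $k$ and $y$. This region only contributes to $r$. For $y\ge0$ we use
\[
\sinh(\pi k)K_{ik}=\frac{\pi}{2i}(I_{-ik}-I_{ik}),\qquad
I_{\mp ik}(e^{-y})=\frac{(2e^{y})^{\pm ik}}{\Gamma(1\mp ik)}\big[1+O(e^{-2y})\big],
\]
where the error and its derivatives are uniform in $k\in\R$. The leading terms are Fourier integrals of
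functions that decay exponentially in $k$ and are smooth except for the factors $(k-q_j-i0)^{-1}$. For a
Schwartz function $g$,
\[
\int\frac{g(k)\,e^{iky}}{k-q_j-i0}\,dk-2\pi i\,g(q_j)\,\Theta(y)\,e^{iq_jy}
\]
is a Schwartz function of $y$. Thus only $I_{-ik}$ produces plane waves, and the residues of
Eq.~\eqref{Phi} give Eq.~\eqref{Aj}. The decay in $\mu$ follows from $\omega\ge m$.

Now insert Eq.~\eqref{sol} into Eq.~\eqref{asym} with $\mu=0$. By integration by parts in $E$, the
contribution of $r$ tends to zero in $L^2$ as $|t|\to\infty$. The free packet with momentum $q_j$ is
concentrated at $y=-t\epsilon'(q_j)$. Because of the factor $\Theta$, only the packet $j=1$ survives as
$t\to-\infty$, and only the packet $j=2$ as $t\to+\infty$. Changing variables from $E$ to $q_j$, the ratio
of the outgoing to the incoming momentum wave function is
\begin{equation}\label{ratio}
(4\sqrt3\,\hbar)^{-2i\kappa}\,\frac{\mathcal A_2\,|\epsilon'(q_2)|}{\mathcal A_1\,|\epsilon'(q_1)|},
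\end{equation}
where the first factor comes from the relation between $y$ and $x$. Equations \eqref{fact} and \eqref{lJ} give
$|\epsilon'(q_j)|=3\kappa/[4\omega(q_j)]$ and $e^{\ell(q_j)}=\omega(q_j)/E$. Hence the modulus of
\eqref{ratio} is $(P/\tilde P)^{1/2}$, which is exactly the value required by unitarity.

For the phase we need one integral. Put $k=m\sinh\eta$ and $q_j=m\sinh\eta_j$, so that
$\cosh[(\eta_1+\eta_2)/2]=2/\sqrt3$. Then
$\ell=\sum_j\ln\big[\cosh\frac{\eta+\eta_j}2/\cosh\frac{\eta-\eta_j}2\big]$, which has the primitive
\[
\sum_j\Big[(k-q_j)\ln\cosh\frac{\eta+\eta_j}2-(k+q_j)\ln\cosh\frac{\eta-\eta_j}2\Big].
\]
This gives $\int_{q_2}^{q_1}\ell\,dk=2\kappa\ln(4/3)$, and the phase of \eqref{ratio} follows from
Eqs.~\eqref{xib} and \eqref{Aj}.

Superposing in $p_-$, we obtain all incoming states in $C_c^\infty(\Sigma_1\setminus\{p_-=0\})$. They are
dense in $L^2(\Sigma_1)$ and the evolution is unitary, so we have proved the following result.

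\begin{theorem}[Exact quantum Kasner map]\label{th:map}
For every momentum wave function $\phi\in L^2(\Sigma_1)$ there is a unique solution $\psi$ of the Bianchi II
Schr\"odinger equation with $\|\psi(\tau)-e^{i\tau P/\hbar}\phi\|\to0$ as $\tau\to-\infty$. It satisfies
$\|\psi(\tau)-e^{i\tau P/\hbar}S_1\phi\|\to0$ as $\tau\to+\infty$, where $S_1$ is the unitary operator from
$L^2(\Sigma_1)$ onto $L^2(\{2p_+<P\})$ given by
\begin{equation}\label{S}
(S_1\phi)(\tilde p)=\sqrt{P/\tilde P}\;e^{i\delta(p)}\phi(p),\qquad
e^{i\delta}=\frac{\Gamma(-i\kappa)}{\Gamma(i\kappa)}\,(12\hbar)^{-2i\kappa}\,e^{i[J(q_2)-J(q_1)]}.
\end{equation}
Here $\tilde p=B_1(p)$, and the remaining quantities are defined in Eqs.~\eqref{units}, \eqref{dict} and
\eqref{lJ}.
\end{theorem}

A ratio of Gamma functions also appears for a wall at rest \cite{BergeronII}. The last factor in
Eq.~\eqref{S} is specific to the square-root dynamics with a moving wall. Rotating $S_1$ gives $S_2$ and
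$S_3$, and the complete quantum Kasner map is
\begin{equation}
T:=\sum_{j=1}^3S_j\,\one_{\Sigma_j},
\end{equation}
where $\one_{\Sigma_j}$ is the projection onto momenta in $\Sigma_j$.

\subsection{Transition laws for the moments}

The operator $S_1$ is a phase followed by a unitary change of variables. Therefore, on
$C_c^\infty(\Sigma_1\setminus\{p_-=0\})$, the postbounce Kasner operators are
\begin{equation}\label{heis}
\begin{aligned}
S_1^*p_-S_1&=p_-,&\qquad
S_1^*\hat c_+S_1&=-\frac{3P}{5P-4p_+}\circ(\hat c_+-\hbar\,\partial_+\delta),\\
S_1^*p_+S_1&=\frac{4P-5p_+}3,&
S_1^*\hat c_-S_1&=\hat c_--\hbar\,\partial_-\delta+\frac{4p_-}{5P-4p_+}\circ(\hat c_+-\hbar\,\partial_+\delta),
\end{aligned}
\end{equation}
where $\partial_\pm:=\partial/\partial p_\pm$ and $X\circ Y:=(XY+YX)/2$. A postbounce moment of any order is
the prebounce expectation value of the corresponding symmetrized product of these operators.

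The full semiclassical series of $\delta$ follows from Stirling's series and from
$J\sim\sum_{n\ge1}\zeta(2n)\pi^{-2n}\ell^{(2n-1)}$. With $Q:=2p_+-P$, its first terms are
\begin{equation}\label{exp}
\hbar\delta=\frac{\pi\hbar}2-\frac Q3\big[\ln(2Q)-1\big]
+\hbar^2\left[\frac1Q+\frac16\Big(\frac1{\tilde P}-\frac1P\Big)
+\frac{p_-^2}{3(2P-p_+)}\Big(\frac1{\tilde P^2}-\frac1{P^2}\Big)\right]+O(\hbar^4),
\end{equation}
locally uniformly on $\Sigma_1\setminus\{p_-=0\}$, together with its derivatives. At leading order
Eq.~\eqref{heis} gives the classical laws\footnote{For a wall $\varrho\,g_1^2$ one has to replace $2Q$ by
$2Q/\sqrt{3\varrho}$. The potential \eqref{W} has $\varrho=1/3$, whereas the constant inside the logarithms
of Ref.~\cite{BU} corresponds to $\varrho=2$. The difference amounts to a shift of the origin of $\beta_+$.}
\[
\tilde c_+=-\frac{3Pc_++(2P-p_+)\ln(2Q)}{5P-4p_+},\qquad
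\tilde c_-=c_-+\frac{p_-\,[4c_++\ln(2Q)]}{5P-4p_+}.
\]
Expanding Eq.~\eqref{heis} to second order around the means gives the semiclassical map. For instance,
\[
\langle\tilde p_+\rangle\simeq\frac{4P-5p_+}3
+\frac{2}{3P^3}\big[p_+^2\Delta(p_-^2)-2p_+p_-\Delta(p_+p_-)+p_-^2\Delta(p_+^2)\big],
\]
with $p_\pm$ evaluated at their means, as in Ref.~\cite{BU}. The truncated laws for $c_\pm$ diverge at
grazing incidence, $Q\to0$. The exact laws do not, because
$\Gamma(-i\kappa)/\Gamma(i\kappa)=-\Gamma(1-i\kappa)/\Gamma(1+i\kappa)$ is smooth at $\kappa=0$.

\subsection{A sequence of quantum bounces}\label{sec:seq}

We now return to the full potential \eqref{W}. Fix $\gamma_0$ and $s$ as in Sec.~\ref{sec:billiard}. For
$\phi\in L^2(\R^2)$, let $\phi_\lambda:=e^{-i\lambda(P+\gamma_0\cdot p)/\hbar}\phi$. At time $\tau=\lambda$, the
Kasner epoch $e^{i\tau P/\hbar}\phi_\lambda$ is the state $\phi$ translated to $\beta=\lambda\gamma_0$.

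\begin{theorem}\label{th:seq}
For every $\phi\in L^2(\R^2)$ and fixed $\hbar>0$,
\begin{equation}\label{seq}
\lim_{\lambda\to\infty}\Big\|\,\mathcal U(s\lambda,\lambda)\,e^{i\lambda P/\hbar}\phi_\lambda
-e^{is\lambda P/\hbar}\sum_{n\ge0}T^n\,\one_{\{N=n\}}\phi_\lambda\Big\|=0 .
\end{equation}
The error is $O(\lambda^{-\infty})$, that is, smaller than any power of $1/\lambda$, if $\phi$ is smooth
and compactly supported in the set of momenta with regular directions.
\end{theorem}

\begin{proof}
The sum is finite and $T$ is bounded. By density and a partition of unity, we may thus assume that $\phi$ is
smooth and supported in a small neighborhood of one momentum with regular direction. We can then divide
$[1,s]$ into intervals such that every ray bounces exactly once in each of them, at an interior time and on
the same wall. (If $N=0$, the argument below applies with the free Hamiltonian in place of $H_{\rm II}$.)

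Call $\varphi=e^{-i\lambda F(p)/\hbar}a(p)$ a \emph{packet} if $F$ is real and smooth, $a\in C_c^\infty$, and
both are independent of $\lambda$. Its rays are $\gamma=\nabla F-\sigma p/P$, with $p\in\operatorname{supp}a$.
The state $\phi_\lambda$ is a packet whose rays start at $\gamma_0$, and by Eq.~\eqref{S} each $S_j$ maps the
packets under consideration to packets. By induction and symmetry, it suffices to treat one interval
$[\sigma_1,\sigma_2]$ and a packet $\varphi$ that hits wall 1 with $p_-\ne0$.

Let $\psi_{\rm II}$ be the solution of Theorem~\ref{th:map} with incoming state $\varphi$. Write it by means of
Eq.~\eqref{asym}, using $\mathcal E:=P-p_+/2$ and $p_-$ as integration variables. The two plane-wave terms have
the phases
\[
\big[\tau\mathcal E+p_+^{(j)}(\mathcal E,p_-)\,x+p_-\beta_--\lambda F(\mathcal E,p_-)\big]/\hbar,\qquad j=1,2,
\]
where $p_+^{(j)}=4\hbar q_j$. Their stationary points are the rays of $\varphi$ and of $S_1\varphi$, and the two
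stationarity conditions coincide at $x=0$. Thus the second family of rays is the reflection of the first,
and $\Theta$ retains the part of each family that lies in front of the wall. The term with $r$ decays rapidly
in $x$, and its phase is stationary only at the time and place of impact.

Repeated integration by parts now gives two facts. First, outside any fixed neighborhood of the broken rays in
the variables $(\sigma,\gamma)$, the function $e^{-\mu H_{\rm II}}\psi_{\rm II}$ and its gradient are
$O(\lambda^{-\infty}e^{-c\mu})$ in $L^2$, uniformly for $\sigma\in[\sigma_1,\sigma_2]$ and $\mu\ge0$. Second, up
to $O(\lambda^{-\infty})$, $\psi_{\rm II}$ equals $e^{i\tau P/\hbar}\varphi$ at $\sigma_1$ and
$e^{i\tau P/\hbar}S_1\varphi$ at $\sigma_2$.

During this interval the rays stay away from walls 2 and 3. We can therefore choose a smooth, compactly
supported cutoff $\chi(\tau/\lambda,\beta/\lambda)$ that equals 1 near the rays, and on whose support
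$w_1\le\varepsilon\lambda$ and $w_2,w_3\le-2\varepsilon\lambda$ for some $\varepsilon>0$. There,
$W-g_1^2/3=O(e^{-2\varepsilon\lambda})$. The nonlocal Hamiltonians are compared by means of the identity
\begin{equation}\label{sqrtdiff}
(H\chi-\chi H_{\rm II})\psi_{\rm II}
=\int_0^\infty e^{-\mu H}\,(A\chi-\chi A_{\rm II})\,e^{-\mu H_{\rm II}}\psi_{\rm II}\,d\mu .
\end{equation}
It holds because the integrand is
$-\frac d{d\mu}e^{-\mu H}(H\chi-\chi H_{\rm II})e^{-\mu H_{\rm II}}\psi_{\rm II}$, and $H_{\rm II}\ge|p_-|\ge c$ on
$\psi_{\rm II}$. The operator
\[
A\chi-\chi A_{\rm II}=-\hbar^2(2\nabla\chi\cdot\nabla+\Delta\chi)+\chi\,(W-g_1^2/3)
\]
is local. Its first term is supported away from the rays and its second term is exponentially small. Hence
\eqref{sqrtdiff} is $O(\lambda^{-\infty})$, and so is $(\partial_\tau\chi)\psi_{\rm II}$. Thus $\chi\psi_{\rm II}$
solves Eq.~\eqref{schr} up to $O(\lambda^{-\infty})$ on an interval of length $O(\lambda)$, and Duhamel's
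formula completes the proof.
\end{proof}

This theorem justifies, in the stated limit, the assumption made in Ref.~\cite{BU}, and it does not require
the state to be peaked. It also gives the exact version of the quantum map for the Kasner parameter $u$, which
labels the direction of $p$. For a bounded measurable function $g$ we have $g\,T=T\,g(B(p))$, and by
Eq.~\eqref{seq} the approximate evolution preserves inner products as $\lambda\to\infty$. Therefore
\begin{equation}\label{push}
\lim_{\lambda\to\infty}\langle g(p)\rangle_{\tau=s\lambda}=\int g\big(B^{N(p)}(p)\big)\,|\phi(p)|^2\,d^2p .
\end{equation}
The probability distribution of the momenta, and hence that of $u$, is transported by the classical map, with
no correction in $\hbar$.

\section{Analysis of arbitrary quantum states}\label{sec:exit}

\subsection{The exit channels}

The exit channels of Ref.~\cite{BU} are the Kasner epochs for which the mean $\langle\beta\rangle$ never
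reaches a wall. They exist because the mean velocity $-\langle p/P\rangle$ has norm smaller than one and can
lie in $\mathcal T$, although no unit vector does. Their angular width, $\Delta(p_-^2)/(\sqrt3P^2)$ for the
channel along the $\beta_+$ axis, is of the order of the \emph{square} of the angular spread of the state. A
narrow packet is therefore much wider than the channel. According to Theorem~\ref{th:seq} with $\gamma_0=0$,
its component at a small angle $\theta$ from the axis bounces at $s\simeq1/(\sqrt3|\theta|)$.

This argument concerns a bounded range of $\tau/\lambda$, so it does not exclude an exit at later times. The
following theorem covers a fixed state all the way to the singularity.

\begin{theorem}\label{th:exit}
Let $\psi(\tau)=\mathcal U(\tau,\tau_0)\psi_0$, with $\tau_0\ge\tau_*$ and $\|\psi_0\|=1$.
\begin{enumerate}
\item[(a)] One has $\tau H(\tau)\ge c>0$. If $\psi_0\in\mathcal D$, then
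$\sup_{\tau\ge\tau_0}\big\langle(\tau H)^{1/4}\big\rangle<\infty$.
\item[(b)] For every $\psi_0\in L^2$,
\[
\lim_{L\to\infty}\sup_{\tau\ge\tau_0}\operatorname{Prob}(H>L/\tau)=0,\qquad
\lim_{L\to\infty}\sup_{\tau\ge\tau_0}\operatorname{Prob}(P>L/\tau)=0 .
\]
\item[(c)] For every $\psi_0,\phi\in L^2$ and every real measurable function $F(\tau,p)$,
\[
\lim_{\tau\to\infty}\big\langle e^{iF(\tau,p)}\phi,\psi(\tau)\big\rangle=0 .
\]
\end{enumerate}
\end{theorem}

For $F=\tau P/\hbar$, part (c) says that the amplitude for ending in any Kasner epoch vanishes. The freedom in
$F$ also excludes epochs with a modified dispersion law.

The idea of the proof is as follows. For hard walls, scale invariance makes $\tau H+\beta\cdot p$ a conserved
quantity, which is the energy in Misner-Chitre variables \cite{Misner72}. We show that a modification of it
remains bounded above for the true potential. Classically, such a bound does not control $\tau H$, since
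$\tau H+\beta\cdot p$ can be small for a particle running into a corner. In the quantum theory, the zero-point
energy of the transverse motion prevents this. That is the mechanism by which Simon \cite{Simon} obtained
discrete spectra for potentials with narrowing valleys.

From now on we set $\hbar=1$, which amounts to replacing $\tau$ by $\tau+\frac12\ln\hbar$. We take
$\psi_0\in\mathcal D$ and $\tau$ large, and allow the constants to depend on $\|H(\tau_0)\psi_0\|$.

\subsection{An almost conserved quantity}

Let $\chi_0$ be smooth, with $0\le\chi_0\le1$, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Define
\begin{equation}\label{defs}
\nu:=(\ln\tau)^2,\qquad f:=\tau+\nu+2,\qquad \chi:=\prod_j\chi_0(w_j-\nu),\qquad b:=\chi\,\beta,
\end{equation}
and
\begin{equation}
Z:=b\cdot\nabla+\tfrac12\dv b,\qquad D:=-iZ,\qquad \Lambda:=fH+D .
\end{equation}
The vector field $b$ equals $\beta$ for $w\le\nu$ and vanishes for $w\ge\nu+1$. It satisfies $|b|\le f-1$, and its
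derivatives are $O(\tau)$. The operator $D$ is self-adjoint, being the generator of the flow of $b$, and its
domain contains $\mathcal D$.

Let $R_z:=(A+z)^{-1}$, and denote $\tau$ derivatives by a dot. We use
\[
H=\frac1\pi\int_0^\infty z^{-1/2}(1-zR_z)\,dz=\frac2\pi\int_0^\infty z^{1/2}AR_z^2\,dz .
\]
With $v=R_z\psi$ we have $\frac d{d\tau}\langle R_z\rangle=4\int W|v|^2$. Since $Z$ is antisymmetric, we also
have $\re\langle i(1-zR_z)\psi,D\psi\rangle=-z\re\langle Zv,Av\rangle$. The regularity in
Lemma~\ref{lem:basic} makes $\langle\Lambda\rangle$ locally Lipschitz, and these identities give, for almost
every $\tau$,
\begin{equation}\label{virial}
\frac{d\langle\Lambda\rangle}{d\tau}=\dot\nu\,\langle H\rangle+\langle\dot D\rangle
+\frac1\pi\int_0^\infty z^{1/2}\,X[R_z\psi]\,dz ,
\end{equation}
where $X[v]:=2A[v]-4f\int W|v|^2-2\re\langle Zv,Av\rangle$. Integrating by parts,
\begin{equation}\label{X}
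X[v]=\int\Big\{2(\delta_{jk}-\partial_jb_k)\re(\partial_j\bar v\,\partial_kv)
+\big[\tfrac12\Delta\dv b+(2-4f)W+b\cdot\nabla W\big]|v|^2\Big\}.
\end{equation}

We first show that the potential terms satisfy
\begin{equation}\label{sign}
(2-4f)W+b\cdot\nabla W\le C\tau e^{-2\tau}\quad\text{on }\R^2 .
\end{equation}
For $w\ge\nu+1$ this follows from Eq.~\eqref{Wprop}. For $w\le\nu+1$, by symmetry we may assume
$w=w_1\ge w_2\ge w_3$. Then
\begin{equation}\label{split}
3W=(g_1-g_2)^2+g_3^2-2g_3(g_1+g_2).
\end{equation}
Since $g_2\ge(g_2g_3)^{1/2}=e^{-3\tau-w}$, we have $g_1g_3=e^{-6\tau}/g_2\le e^{-2\tau}$. Hence the terms
containing $g_3$ contribute $O(\tau e^{-2\tau})$. For the first term we use $\beta\cdot\nabla g_j=2(w_j+\tau)g_j$
and $2(w_1-w_2)g_2\le g_1-g_2$, which give
\[
0\le\beta\cdot\nabla(g_1-g_2)^2=4(w+\tau)(g_1-g_2)^2+4(w_1-w_2)g_2(g_1-g_2)\le(4f-2)(g_1-g_2)^2 .
\]
This proves Eq.~\eqref{sign}. The other terms in Eq.~\eqref{X} vanish for $w<\nu$, so
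\[
X[v]\le C\tau I[v]+C\tau e^{-2\tau}\|v\|^2,\qquad I[v]:=\int_{w\ge\nu}\big(|\nabla v|^2+|v|^2\big).
\]

To estimate $I$, let $\chi_1$ be a cutoff with bounded gradient, equal to 1 for $w\ge\nu$ and to 0 for
$w\le\nu-1$. Testing $Av$ against $\chi_1^2v$ and using Eq.~\eqref{conf}, we find
\[
I[v]\le Ce^{-\nu}\|Hv\|\big(\|Av\|+\|Hv\|\big),\qquad\text{as well as}\qquad I[v]\le C\|Hv\|^2 .
\]
For $v=R_z\psi$, Eqs.~\eqref{conf} and \eqref{energy} give $\|Av\|\le1$, $\|Hv\|\le C\tau$, and
$\|v\|+\|Hv\|\le C\tau^2/(1+z)$. The geometric mean of the two bounds on $I$, with weights $1/4$ and $3/4$, is then
\[
I[v]\le C(\tau e^{-\nu})^{1/4}\|Hv\|^{7/4}\le C\tau^4e^{-\nu/4}(1+z)^{-7/4},
\]
which is integrable against $z^{1/2}dz$. Finally, $\dot b$ is supported in $w\ge\nu$, so that
$|\langle\dot D\rangle|=\big|\im\int\bar\psi\,\dot b\cdot\nabla\psi\big|\le C\tau e^{-\nu}$. Altogether,
\begin{equation}\label{upper}
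\frac{d\langle\Lambda\rangle}{d\tau}\le\frac{2\ln\tau}{\tau}\,\langle H\rangle+C\tau^5e^{-(\ln\tau)^2/4}.
\end{equation}

\subsection{Asymptotic decay of the Hamiltonian}

The transverse zero-point energy enters through the following inequality, proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:coer}
There are constants $c_1,C_1>0$ such that, for all large $\tau$,
\begin{equation}\label{coer}
\Lambda\ge c_1(fH)^{1/4}-C_1
\end{equation}
as quadratic forms on $\mathcal D$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:exit}]
Let $Y:=\langle\Lambda\rangle+C_1+1$. By Eq.~\eqref{coer}, $Y\ge1$ and
$\langle H^{1/4}\rangle\le C\tau^{-1/4}Y$. H\"older's inequality and Eq.~\eqref{energy} give
\[
\langle H\rangle\le\langle H^{1/4}\rangle^{4/7}\langle H^2\rangle^{3/7}\le C\tau^{-1/7}\,Y .
\]
Equation \eqref{upper} then becomes
\[
\dot Y\le C\tau^{-8/7}(\ln\tau)\,Y+C\tau^5e^{-(\ln\tau)^2/4}.
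\]
Both coefficients are integrable at infinity, so $Y$ is bounded by Gr\"onwall's inequality. Together with
Lemma~\ref{lem:basic}, which gives the lower bound and covers finite times, this proves (a).

From $P^2\le2H^2$ and the L\"owner-Heinz inequality ($0\le X\le X'$ implies $X^a\le X'^a$ for $0<a\le1$), we get
$P^{1/4}\le2^{1/8}H^{1/4}$. By Markov's inequality, both probabilities in (b) are $O(L^{-1/4})$, uniformly in
$\tau$, if $\psi_0\in\mathcal D$. Density and unitarity extend (b) to all states. Finally, for any $\varepsilon>0$,
\[
\big|\langle e^{iF}\phi,\psi(\tau)\rangle\big|\le\|\one_{\{P\le\varepsilon\}}\phi\|
+\|\phi\|\,\|\one_{\{P>\varepsilon\}}\psi(\tau)\| .
\]
The last term tends to zero by (b). Letting $\varepsilon\to0$ proves (c).
\end{proof}

\section{Conclusions}\label{sec:concl}

We have studied the Mixmaster model in volume time without truncating the moments of the state. The transition
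between Kasner epochs is exactly solvable, and is given by the unitary operator \eqref{S}. It acts on the momenta
through the classical map. All the explicit dependence on $\hbar$ is contained in one phase, which shifts the
parameters $c_\pm$. The semiclassical map of Brizuela and Uria is the second-order expansion of the exact laws
\eqref{heis}. For states placed close enough to the singularity, the iterates of the exact map approximate the
Bianchi IX evolution in norm.

The exit channels do not survive in the exact dynamics. A final Kasner epoch would freeze the distribution of
$P$, whereas Theorem~\ref{th:exit} shows that this distribution collapses to zero for every state. Thus the
question raised in Ref.~\cite{BU} has a negative answer: the exit probability vanishes. This agrees with the
closure of the exits found in Ref.~\cite{BBCU} under a Gaussian ansatz. The theorem also shows why a
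nonperturbative map is needed. The series \eqref{exp} requires $P\gg\hbar$, and every state eventually leaves
that regime.

These results refer to the volume clock and to the spectral square root in Eq.~\eqref{schr}, and other
quantizations may behave differently. Theorem~\ref{th:seq} is not uniform in the number of bounces, so it does not
determine how long the classical statistics \eqref{push} persist for a fixed state. Theorem~\ref{th:exit} does hold
up to the singularity, but it leaves open whether the distribution of $\tau H$ has a limit.

\appendix

\section{Confinement and existence of the evolution}\label{app:A}

Here we prove Lemma~\ref{lem:basic}, with $\hbar=1$. Let $W_+:=W+e^{-4\tau}\ge0$, and consider a point with
$w=w_1\ge w_2\ge w_3$ and $w\ge0$. By Eq.~\eqref{split}, $3W\ge(g_1-g_2)^2-4g_1g_3$. If $g_2\ge g_1/2$, then
$g_1g_3\le2e^{-6\tau}$. Otherwise, for large $\tau$, $g_3\le e^{-3\tau}\le g_1/32$, and so
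$4g_1g_3\le(g_1-g_2)^2/2$. In both cases, for large $\tau$,
\[
W_+\ge\tfrac16(g_1-g_2)^2=\tfrac16e^{4w}\big(1-e^{-2(w_1-w_2)}\big)^2 .
\]
A level set of $w$ consists of six half-sides of a triangle. On the half-side under consideration
$w_1-w_2=\sqrt3\,l$, where $l$ is the distance to the vertex. Hence $W_+\ge ce^{2w}$ for
$l\ge\varepsilon:=e^{-w}$. On the remaining segment,
\[
\int_0^\varepsilon|v|^2dl\le2\int_\varepsilon^{2\varepsilon}|v|^2dl
+2\varepsilon^2\int_0^{2\varepsilon}|\partial_lv|^2dl .
\]
Multiplying by $e^{2w}$ and integrating over the level sets, we obtain $\int_{w\ge0}e^{2w}|v|^2\le CA_+[v]$. The
Poincar\'e inequality on the triangle $\{w\le1\}$, applied to $v$ times a cutoff, then gives
\[
\|v\|^2\le C\tau^2\Big(\|\nabla v\|^2+\int_{w\ge0}|v|^2\Big)\le C\tau^2A_+[v].
\]
Since $e^{-4\tau}\ll\tau^{-2}$, all the inequalities in Eq.~\eqref{conf} follow.

Next, $\dot A=-4W$ satisfies $|\dot A|\le CA$ and $\dot A\le C\tau^2e^{-4\tau}A$ as forms. For $\tau'\ge\tau$ this implies
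\begin{equation}\label{mono}
e^{-C(\tau'-\tau)}A(\tau)\le A(\tau')\le\exp\Big(C\int_\tau^{\tau'}s^2e^{-4s}ds\Big)A(\tau).
\end{equation}
By the L\"owner-Heinz inequality, $\pm[H(\tau')-H(\tau)]\le C|\tau'-\tau|\,H(\tau)$ for $|\tau'-\tau|\le1$.

Let $\psi_n$ be the evolution of $\psi_0\in\mathcal D$ generated by the Hamiltonian $H_n$ obtained by freezing $H$ on
intervals of length $1/n$. Each step conserves the frozen form $A$, so Eq.~\eqref{mono} gives the bound
\eqref{energy} for $\psi_n$, uniformly in $n$. On compact time intervals,
\[
\Big|\frac d{d\tau}\|\psi_n-\psi_{n'}\|^2\Big|\le2\big|\langle\psi_n,(H_n-H_{n'})\psi_{n'}\rangle\big|
\le C\Big(\frac1n+\frac1{n'}\Big).
\]
Thus $\psi_n$ converges in $L^2$. The limit obeys Eq.~\eqref{energy} by lower semicontinuity. Testing against
$\mathcal D$ shows that it solves Eq.~\eqref{schr}, and it is therefore locally Lipschitz. Solutions in this class
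conserve the norm, which gives uniqueness. The same construction works backward on compact intervals, so the
propagator extends to a unitary operator on $L^2$.

\section{The estimate in the corners}\label{app:B}

Here we prove Lemma~\ref{lem:coer}. Let $M:=f^2A$, which satisfies $M\ge c$ by Eq.~\eqref{conf}. In polar coordinates
$(r,\theta)$ on the $\beta$ plane, define
\[
G[v]:=f^2A_+[v]-\|b\cdot\nabla v\|^2
=\int\Big\{(f^2-|b|^2)|\partial_rv|^2+\frac{f^2}{r^2}|\partial_\theta v|^2+f^2W_+|v|^2\Big\}.
\]
Since $|b|\le f-1$, we have $G\ge fA_+$. Integration by parts gives
\[
\|Dv\|^2=\|b\cdot\nabla v\|^2+\int\big[\tfrac14(\dv b)^2-\tfrac12\dv(b\dv b)\big]|v|^2 .
\]
The bracket equals $-1$ for $w<\nu$ and is $O(\tau^2)$ elsewhere. Hence, by Eq.~\eqref{conf} and for large $\tau$,
\begin{equation}\label{D2}
\|Dv\|^2\le M[v]-G[v]+f^2e^{-4\tau}\|v\|^2+C\tau^2e^{-2\nu}A[v]\le M[v]-\tfrac12G[v].
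\end{equation}

We claim that
\begin{equation}\label{tail}
\|\one_{\{M>\mu\}}v\|^2\le C\mu^{-2/3}G[v]\qquad(\mu\ge8^3).
\end{equation}
If $\mu\ge f^3$, the left-hand side is at most $\mu^{-1}M[v]\le\mu^{-1}fG[v]\le\mu^{-2/3}G[v]$. Otherwise, let
$\rho:=\mu^{-1/3}\in[1/f,1/8]$ and $\Omega:=\{r\ge(1-2\rho)f\}$.

The function $\chi v$ is supported in an equilateral triangle of circumradius less than $f$. Every circle
$r=\text{const}$ in $\Omega$ meets this triangle in arcs of length at most $C\rho f$. The Poincar\'e inequality on
these arcs gives
\[
\int_\Omega|\chi v|^2\le C\rho^2f^2\int\frac{|\partial_\theta(\chi v)|^2}{r^2}
\le C\rho^2\Big(G[v]+f^2\int_{w\ge\nu}|v|^2\Big).
\]
By Eq.~\eqref{conf}, $f^2\int_{w\ge\nu}|v|^2\le Cf^2e^{-2\nu}A[v]\le CG[v]$. Since $f^{-1}\le\rho$, the same bound
controls $(1-\chi)v$, and therefore
\[
\int_\Omega|v|^2\le C\rho^2G[v].
\]

Now let $\chi_2(r)$ be a cutoff equal to 1 outside $\Omega$ and to 0 for $r\ge(1-\rho)f$, with
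$|\nabla\chi_2|\le C/(\rho f)$. On its support $f^2-|b|^2\ge\rho f^2$, so that
\[
M[\chi_2v]\le\frac2\rho\,G[v]+\frac C{\rho^2}\int_\Omega|v|^2\le\frac C\rho\,G[v].
\]
Writing $v=\chi_2v+(1-\chi_2)v$, we obtain
\[
\|\one_{\{M>\mu\}}v\|^2\le\frac2\mu M[\chi_2v]+2\int_\Omega|v|^2\le C\Big(\frac1{\mu\rho}+\rho^2\Big)G[v],
\]
which is Eq.~\eqref{tail}.

Because $3/8+2/3>1$, Eq.~\eqref{tail} implies
\[
\langle v,M^{5/8}v\rangle=\frac58\int_0^\infty\mu^{-3/8}\|\one_{\{M>\mu\}}v\|^2\,d\mu\le C\|v\|^2+CG[v].
\]
Combining this with Eq.~\eqref{D2}, we find $D^2\le M-2c_1M^{5/8}+C_1^2$ for suitable $c_1,C_1>0$. Since $M\ge c$, we
may decrease $c_1$ so that $M^{1/2}\ge c_1M^{1/8}$. Then
\[
D^2\le\big(M^{1/2}-c_1M^{1/8}+C_1\big)^2 .
\]
The L\"owner-Heinz inequality yields $-D\le|D|\le M^{1/2}-c_1M^{1/8}+C_1$. As $M^{1/2}=fH$, this is Eq.~\eqref{coer}.

\begin{thebibliography}{99}
\bibitem{BKL} V.~A.~Belinskii, I.~M.~Khalatnikov, and E.~M.~Lifshitz, Adv. Phys. \textbf{19}, 525 (1970).
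\bibitem{MisnerMix} C.~W.~Misner, Phys. Rev. Lett. \textbf{22}, 1071 (1969).
\bibitem{Ringstrom} H.~Ringstr\"om, Ann. Henri Poincar\'e \textbf{2}, 405 (2001).
\bibitem{MisnerQC} C.~W.~Misner, Phys. Rev. \textbf{186}, 1319 (1969).
\bibitem{Benini} R.~Benini and G.~Montani, Class. Quantum Grav. \textbf{24}, 387 (2007).
\bibitem{KKN} A.~Kleinschmidt, M.~Koehn, and H.~Nicolai, Phys. Rev. D \textbf{80}, 061701 (2009).
\bibitem{BergeronII} H.~Bergeron, O.~Hrycyna, P.~Ma\l kiewicz, and W.~Piechocki,
\emph{Quantum theory of the Bianchi II model}, arXiv:1405.7887.
\bibitem{LoFranco} S.~Lo Franco and G.~Montani,
\emph{Is the BKL map an intrinsic feature of the Quantum Mixmaster Universe?}, arXiv:2504.00774.
\bibitem{LRS} A.~Alonso-Serrano, D.~Brizuela, and S.~F.~Uria,
\emph{Quantum Kasner transition in a locally rotationally symmetric Bianchi II universe}, arXiv:2105.00647.
\bibitem{BU} D.~Brizuela and S.~F.~Uria, Phys. Rev. D \textbf{106}, 064051 (2022), arXiv:2207.00566.
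\bibitem{BBCU} M.~Bojowald, D.~Brizuela, P.~Calizaya Cabrera, and S.~F.~Uria,
Phys. Rev. D \textbf{108}, L061501 (2023); Phys. Rev. D \textbf{109}, 044038 (2024).
\bibitem{BergeronSpec} H.~Bergeron, E.~Czuchry, J.-P.~Gazeau, and P.~Ma\l kiewicz,
Phys. Rev. D \textbf{96}, 043521 (2017).
\bibitem{Yakubovich} S.~B.~Yakubovich, \emph{Index Transforms} (World Scientific, Singapore, 1996).
\bibitem{KP} W.~Koppelman and J.~D.~Pincus, Math. Z. \textbf{71}, 399 (1959);
J.~D.~Pincus, Trans. Amer. Math. Soc. \textbf{113}, 101 (1964).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chaps.~5 and 10, \url{https://dlmf.nist.gov}.
\bibitem{Misner72} C.~W.~Misner, in \emph{Magic Without Magic}, edited by J.~R.~Klauder
(Freeman, San Francisco, 1972), p.~441; D.~M.~Chitre, Ph.D. thesis, University of Maryland (1972).
\bibitem{Simon} B.~Simon, Ann. Phys. (N.Y.) \textbf{146}, 209 (1983).
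\end{thebibliography}

\end{document}
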